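\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\title{Exact equilibrium thickness of strained metal films stabilized by
vacuum fluctuation forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A repulsive vacuum fluctuation force can keep a strained metal film flat. The
critical thickness is usually obtained from an infinitesimal ripple, with the
vacuum energy treated in the proximity approximation. We remove both
restrictions and compare the flat film with three dimensional profiles of any
amplitude, slope and period, using the retarded scattering formula for the vacuum
energy. The substrate is assumed more polarizable than the film. Under an explicit
condition on the surface energy, we prove that the flat film has the lowest energy
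if and only if the vacuum pressure is at least equal to the misfit energy density.
For thicker deposits we obtain the exact infimum of the energy and show that
approaching it forces a wetting layer of the threshold thickness. This balance was
known from models with prescribed island shapes; what we show is that no other
shape sets in earlier. For the stress and surface energy that give a linear
critical thickness of about $8$\,nm on a perfect reflector, the equilibrium
thickness is below $2$\,nm.
\end{abstract}

\section{Introduction}

A film that grows in registry with a mismatched substrate stores elastic energy,
and it can release part of it by roughening. Surface energy suppresses only the
short wavelengths, so an extended flat film needs a further force in order to
survive \cite{asaro,grinfeld,srolovitz}. Suo and Zhang \cite{suo} examined long
range forces in this role. Benassi and Calandra \cite{bc} developed the idea for
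metals, using the retarded Lifshitz theory \cite{dlp} and Drude dielectric
functions. Their stability diagrams follow from the condition
\begin{equation}
E''(d)>\frac{\sigma^4}{Y^2\gamma},
\label{linear}
\end{equation}
in which $E(d)$ is the vacuum energy per unit area at thickness $d$, $\sigma$ the
misfit stress, $Y$ Young's modulus and $\gamma$ the surface energy. We call $d_c$
the thickness at which (\ref{linear}) becomes an equality. Later work has refined
the calculation of $E(d)$ for a metal on a metal \cite{km}.

Condition (\ref{linear}) concerns infinitesimal sinusoidal perturbations. It does
not tell whether the flat film is the equilibrium state, and there are reasons to
doubt that it is. In the theory of adsorbed solids the equilibrium thickness
results from a balance between the substrate attraction and the strain energy
\cite{huse,gittes}. A similar balance fixes the Stranski--Krastanov wetting layer
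when a flat film is compared with bulk material or with islands of an assumed
shape \cite{tersoff,mk,db}. Large coherent islands have been computed in two
dimensions \cite{st}, and simulations with wetting potentials show metastable
flat films and discontinuous transitions \cite{ek,afv}. However, a comparison
with selected shapes can only disprove the stability of the flat film. To prove
it one has to exclude all shapes, including pits, grooves and needles. The
rigorous results that we know of concern models without a long range force. They
give the minimality of sufficiently thin flat films at fixed period in two
dimensions \cite{fm}, and scaling laws and existence results for islands
\cite{gz,bgz}.

The vacuum force adds a difficulty of its own, since the energy of a rough film
is not the average of $E$ over the local thickness. Corrections to this proximity
approximation are known as expansions for small amplitudes \cite{mlr} or small
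slopes \cite{flm,bejk}, and neither applies to the shapes just mentioned.

In this paper we solve the equilibrium problem without such expansions. We show
that the threshold is the thickness $d_e$ defined by
\begin{equation}
F(d_e)=w,
\label{de}
\end{equation}
where $F=-E'$ is the vacuum pressure and $w$ is the elastic energy density of the
flat film. Equation (\ref{de}) is the type of balance used in
\cite{huse,gittes,tersoff,mk,db}, and we claim no novelty for its form. The new
result is that it is exact against all profiles, under a condition on $\gamma$
that we verify for the parameters of \cite{bc}. The proof rests on two lower
bounds, for the vacuum energy and for the elastic energy, which hold at any slope
and have explicit constants. We first recall the properties of the flat film,
then state the two bounds and draw their consequences, and finally specialize to
Drude metals. The bounds are derived in the appendices.

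\section{Flat film on a metal substrate}

As in \cite{bc}, the indices 1, 2 and 3 denote the substrate, the vacuum and the
film. The media are local, optically isotropic and non-magnetic, and the
temperature is zero. At imaginary frequency $i\xi$ we put
$\Delta_{ab}=(\epsilon_a-\epsilon_b)/(\epsilon_a+\epsilon_b)$, and we assume
throughout that
\begin{equation}
\epsilon_1(i\xi)\ge\epsilon_3(i\xi)>\epsilon_2=1,\qquad
0<\int_0^\infty\Delta_{13}\Delta_{32}\,d\xi<\infty .
\label{order}
\end{equation}
A mode $j$ is specified by $\xi$, the parallel wave vector $\mathbf k$ and the
polarization. We write
\[
\int dj=\frac{\hbar}{2\pi}\int_0^\infty d\xi\int\frac{d^2k}{(2\pi)^2}
\sum_{TE,TM}
\]
and introduce the decay constants and admittances
\[
q_i=\sqrt{k^2+\epsilon_i\xi^2/c^2},\qquad
\lambda_i^{TE}=q_i,\qquad \lambda_i^{TM}=\frac{\epsilon_i\xi^2}{c^2q_i},
\]
with the abbreviations $q=q_3$ and $\kappa^2=\epsilon_3\xi^2/c^2$. In terms of
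\[
r=\frac{\lambda_1-\lambda_3}{\lambda_1+\lambda_3},\qquad
\rho_0=\frac{\lambda_3-\lambda_2}{\lambda_3+\lambda_2},\qquad
\rho_d=\rho_0e^{-2qd},
\]
the Lifshitz energy and pressure are
\begin{equation}
E(d)=\int dj\,\ln(1+r\rho_d),\qquad
F(d)=\int dj\,\frac{2q\,r\rho_d}{1+r\rho_d}.
\label{lifshitz}
\end{equation}
A perfect reflector is included by setting $r=\Delta_{13}=1$.

If $\epsilon_a\ge\epsilon_b$, the ratio $q_a/q_b$ decreases from
$\sqrt{\epsilon_a/\epsilon_b}$ to 1 as $k$ grows. Therefore $r^{TM}$ and
$\rho_0^{TM}$ are non-decreasing in $k$, and
\begin{equation}
0\le r^{TE}\le r^{TM}\le\Delta_{13},\qquad
0\le\rho_0^{TE}\le\rho_0^{TM}\le\Delta_{32}.
\label{fresnel}
\end{equation}
Using $k\,dk=q\,dq$ in (\ref{lifshitz}) we get
\begin{equation}
0\le F_{TE}\le F_{TM}\le\frac{\hbar}{8\pi^2d^3}
\int_0^\infty\Delta_{13}\Delta_{32}\,d\xi .
\label{fbound}
\end{equation}
The pressure is continuous and strictly decreasing, diverges as $d\to0$ and
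vanishes as $d\to\infty$. Thus (\ref{de}) has exactly one solution.

\section{Film of arbitrary shape}

The substrate fills $z<0$ and the film fills $0<z<h(x,y)$. By a \emph{profile} we
mean a positive Lipschitz function $h$ which is periodic on a square cell. No
bound is imposed on the height, the slope or the side $L$ of the cell. Cell
averages are denoted by $\av{\cdot}$. The energy per unit area is
\begin{equation}
G[h]=\gamma S[h]+U[h]+V[h],\qquad
S[h]=\av{\psi(|\nabla h|)},\qquad \psi(t)=\sqrt{1+t^2}-1,
\label{G}
\end{equation}
where $S$ is the excess area, $U$ the elastic energy and $V$ the vacuum
interaction between the surface and the substrate. As in \cite{suo,bc}, the whole
energy of an isolated surface, including its electromagnetic part, is represented
by the constant $\gamma$. Surface stress and dislocations are left out.

Let $e$ be the linear strain of a periodic displacement $\mathbf v$, measured
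from the flat coherent state. In that state the film has
$\sigma_{xx}=\sigma_{yy}=\sigma\ne0$ and no other stress. Then
\begin{equation}
U[h]=\inf_{\mathbf v}\av{\int_0^h\big[w+\sigma(e_{xx}+e_{yy})+W_3(e)\big]dz
+\int_{-\infty}^0W_1(e)\,dz}.
\label{U}
\end{equation}
Here $W_1$ and $W_3$ are the quadratic energy densities of substrate and film.
The square bracket equals $W_3(e^0+e)\ge0$, where $e^0$ is the elastic strain of
the flat film and $w=W_3(e^0)$. The two solids may be different and elastically
anisotropic. We only need a constant $\mu>0$ such that
$W_{1,3}(e)\ge\mu\,e_{ij}e_{ij}$, which implies $w\le\sigma^2/2\mu$. For
isotropic solids with non-negative Poisson ratios, $\mu$ is the smaller shear
modulus and $w=(1-\nu)\sigma^2/Y$, with $Y$ and $\nu$ those of the film.

To write $V$, consider at fixed $\xi$ the Bloch periodic tangential fields
$\mathbf b$ on the plane $z=0$. The admittance operator $\Lambda_h$ of the upper
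half space is defined by
\begin{equation}
(\mathbf b,\Lambda_h\mathbf b)=\min_{\mathbf A_\parallel|_{z=0}=\mathbf b}
\av{\int_0^\infty\Big(|\nabla\times\mathbf A|^2
+\frac{\epsilon\,\xi^2}{c^2}|\mathbf A|^2\Big)dz},
\label{Lambda}
\end{equation}
with $\epsilon=\epsilon_3$ below the surface and $\epsilon=1$ above it. The
minimizer solves Maxwell's equations. If the film fills the half space,
$\Lambda_h$ reduces to the diagonal operator $\lambda_3$. Matching upward and
downward waves at $z=0$ gives the reflection operator of the surface,
\begin{equation}
\mathcal R=M(1-M)^{-1},\qquad
M=\tfrac12\big(1-\lambda_3^{-1/2}\Lambda_h\lambda_3^{-1/2}\big),\qquad
0\le M\le\tfrac12 .
\label{M}
\end{equation}
The substrate reflects with amplitude $-r$, and the scattering formula
\cite{lmr,rahi} reads
\begin{equation}
V[h]=\int dj\,\big[\ln(1+r^{1/2}\mathcal R\,r^{1/2})\big]_{jj}.
\label{V}
\end{equation}
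It contains retardation, diffraction and polarization mixing to all orders. For
a flat film $\mathcal R=\rho_d$ and $V=E(d)$, so that the total energy is
\[
G_0(d)=E(d)+wd .
\]

We can now state the two bounds. Choose any reference thickness $d>0$, not
necessarily equal to $\av h$, and put
\[
\tilde h=\min(h,3d),\qquad F=F(d),\qquad F_*=\min(F,w),\qquad
\bar\omega=\int_0^\infty\Delta_{13}\Delta_{32}^2\,d\xi .
\]
In Appendix A we prove that $V$ does not increase when material is added to the
film, and that every profile satisfies
\begin{equation}
V[h]\ge E(d)-F\av{\tilde h-d}+\frac{16}{97}\frac Fd\av{(\tilde h-d)^2}
-0.76\,\frac{\hbar\bar\omega}{d^2}\,S[h].
\label{Vbound}
\end{equation}
In Appendix B we prove that every profile satisfies
\begin{equation}
U[h]\ge w\av{\tilde h}-\frac{4}{25}\frac{F_*}{d}\av{(\tilde h-d)^2}
-\Big(17\frac{\sigma^2d}{\mu}+7\frac{\sigma^4d}{\mu^2F_*}\Big)S[h].
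\label{Ubound}
\end{equation}
In both bounds the slope enters only through the excess area. This is essential,
because a term in $\av{|\nabla h|^2}$ could not be compensated by the surface
energy on steep profiles.

\section{Stability against finite perturbations}

Define
\begin{equation}
\gamma_*(d)=0.76\,\frac{\hbar\bar\omega}{d^2}+17\frac{\sigma^2d}{\mu}
+7\frac{\sigma^4d}{\mu^2F_*}.
\label{gammastar}
\end{equation}
Since $16/97-4/25>1/250$, adding (\ref{Vbound}) and (\ref{Ubound}) gives
\begin{equation}
G[h]-G_0(d)\ge(F-w)\av{d-\tilde h}+(\gamma-\gamma_*)S[h]
+\frac{F}{250\,d}\av{(\tilde h-d)^2}.
\label{master}
\end{equation}

An estimate in the opposite direction follows from the familiar relaxation of
large islands \cite{st,gz}. Take a flat layer of thickness $d_0<d$ and place on
it, in each cell, a cone of radius $R$ and height $NR$. Fix $L$ by
$\pi NR^3/3=(d-d_0)L^2$, so that $\av h=d$. The cone fits in the cell when $NR$
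is large. Since $\psi(N)\le N$, we have $S\le3(d-d_0)/R$. Since $h\ge d_0$, we
have $V\le E(d_0)$. In (\ref{U}) use
$\mathbf v=-\zeta(z)\,e^0(\mathbf r-\mathbf r_0)$, where $\mathbf r_0$ is the
centre of the base and $\zeta$ is 0 below $d_0$, 1 above $d_0+R$ and linear in
between. The energy density vanishes above $d_0+R$. In the rest of the cone,
whose volume is at most $\pi R^3$, it is bounded by a constant $C$ independent of
$N$ and $R$. Hence $U\le wd_0+3C(d-d_0)/N$. Letting $N,R\to\infty$ we obtain
\begin{equation}
\inf_{\av h=d}G[h]\le G_0(d_0)\qquad\text{for all }0<d_0<d .
\label{islands}
\end{equation}

Equations (\ref{master}) and (\ref{islands}) lead to our main result. Under
assumption (\ref{order}), the following statements hold for the profiles of mean
thickness $d$ and arbitrary period.
\begin{itemize}
\item[(i)] If $d\le d_e$ and $\gamma\ge\gamma_*(d)$, the flat film has strictly
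lower energy than every other profile.
\item[(ii)] If $d>d_e$, some profile has lower energy than the flat film,
whatever the value of $\gamma$.
\item[(iii)] If $d>d_e$ and $\gamma\ge\gamma_*(d_e)$, then
$\inf G=E(d_e)+wd_e$, and every profile obeys
\begin{equation}
\av{\big(\min(h,3d_e)-d_e\big)^2}\le\frac{250\,d_e}{w}\,\big(G[h]-\inf G\big).
\label{layer}
\end{equation}
\item[(iv)] If $d>d_e$ and $\gamma\ge\gamma_*(d)$, the flat film still has
strictly lower energy than every other profile with $h\le3d$.
\end{itemize}
For (i), note that $F\ge w$ and $\av{\tilde h}\le d$. All three terms on the
right of (\ref{master}) are then non-negative, and the last vanishes only for
$h\equiv d$. For (ii), note that $G_0'=w-F>0$ above $d_e$, and use
(\ref{islands}) with $d_0=d_e$. For (iii), apply (\ref{master}) with reference
thickness $d_e$. Its first term vanishes, so $G[h]\ge G_0(d_e)$, while
(\ref{islands}) shows that this value is approached. The last term gives
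(\ref{layer}). For (iv), $\tilde h=h$ and the first term vanishes again.

Statement (iii) derives the Stranski--Krastanov morphology without assuming it.
As the energy approaches its infimum, the thickness tends to $d_e$ on all but a
vanishing fraction of the area, and the excess material collects on that
fraction. The infimum is not attained, since (\ref{layer}) would then force
$h\equiv d_e$. Thus no periodic array of islands is an absolute minimum.

By continuity, (iv) applies in an interval above $d_e$ whenever
$\gamma>\gamma_*(d_e)$. In that interval the flat film is metastable, and its
energy can be lowered only by features that reach above three times its
thickness. This is why an expansion in the amplitude does not detect the
transition.

The condition on $\gamma$ is met at small misfit. Keep the optical and elastic
constants fixed and let $\sigma\to0$. Then $w\propto\sigma^2$, $d_e\to\infty$,
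and $wd_e=d_eF(d_e)\to0$ by (\ref{fbound}). The last two terms of
(\ref{gammastar}) therefore vanish uniformly for $d\le d_e$. Given any
$d_1>(0.76\,\hbar\bar\omega/\gamma)^{1/2}$, at sufficiently small misfit a flat
film with $d\ge d_1$ is the equilibrium state if and only if $d\le d_e$.

\section{Drude film on a Drude substrate}

For $\epsilon_i(i\xi)=1+\Omega_i^2/[\xi(\xi+\omega_{\tau i})]$, with film and
substrate not optically identical, assumption (\ref{order}) is equivalent to
\begin{equation}
\Omega_1\ge\Omega_3,\qquad
\Omega_1^2\,\omega_{\tau3}\ge\Omega_3^2\,\omega_{\tau1}.
\label{drude}
\end{equation}
The second inequality says that the static conductivity of the substrate is at
least that of the film. For equal relaxation frequencies, the case of the
stability diagrams in \cite{bc}, this covers the whole repulsive region
$\Omega_1>\Omega_3$. The equilibrium boundary in those diagrams is the level line
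$F=w$ of the pressure. It does not depend on the surface energy or on the
stiffness of the substrate, as long as $\gamma\ge\gamma_*$.

We now check this last condition with retardation included. From
$\Delta_{13}\le1$ and $\Delta_{32}\le\Omega_3^2/(\Omega_3^2+2\xi^2)$ we have
\begin{equation}
\bar\omega\le\frac{\pi\Omega_3}{4\sqrt2},\qquad
F(d)\le\frac{\hbar\Omega_3}{8\pi^2d^3}
\Big(\frac{\pi}{2\sqrt2}+\frac{\Omega_3d}{c}\Big).
\label{drudebound}
\end{equation}
The first term in the bracket comes from the bound (\ref{fbound}) on $F_{TM}$.
The second bounds $F_{TE}$, and follows from
$q^2\rho_0^{TE}\le q^2-q_2^2\le\Omega_3^2/c^2$ and $q\ge\xi/c$.

Take the values used in \cite{bc}: $\sigma=500$\,MPa, $Y=76$\,GPa and
$\gamma=1$\,J/m$^2$, with equal moduli in the two solids. We add $\nu=1/3$, so
that $\mu=28.5$\,GPa and $w=\sigma^2/4\mu=2.19$\,MPa. Let
$\Omega_3\le10^{16}$\,rad/s. Equation (\ref{drudebound}) gives
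$F(2\,\mathrm{nm})<1.97$\,MPa, and hence $d_e<2$\,nm. For $d\le d_e$, measured in
nanometers,
\[
\gamma_*(d)\le\big(0.446\,d^{-2}+0.395\,d\big)\ \mathrm{J/m^2}.
\]
This convex function is below $1$\,J/m$^2$ at $d=0.85$ and at $d=2$, and therefore
in between. So for all substrates and relaxation frequencies allowed by
(\ref{drude}), and for the perfect reflector, \emph{a flat film thicker than
$0.85$\,nm is the equilibrium state if and only if $F(d)\ge w$. This never occurs
for $d\ge2$\,nm.}

The comparison with the linear theory is simplest in the van der Waals regime,
where $F=|H|/6\pi d^3$ and $H$ is the Hamaker constant. Equations (\ref{de}) and
(\ref{linear}) give
\begin{equation}
d_e=\Big(\frac{|H|\,Y}{6\pi(1-\nu)\sigma^2}\Big)^{1/3},\qquad
d_c=\Big(\frac{|H|\,Y^2\gamma}{2\pi\sigma^4}\Big)^{1/4}.
\end{equation}
The two thicknesses scale differently with the stress, as $|\sigma|^{-2/3}$ and
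$|\sigma|^{-1}$. As an illustration, take the approximate pressure
$\hbar\Omega_3/(16\sqrt2\,\pi d^3)$ given in \cite{bc} for a plasma film on a
perfect reflector, with $\Omega_3=10^{16}$\,rad/s. It yields $d_e\simeq1.9$\,nm
and $d_c\simeq8.0$\,nm. Over about three quarters of the linearly stable range
the flat film is not in equilibrium.

\section{Conclusions}

Within the continuum model (\ref{G}) we have determined exactly when vacuum
fluctuations make a flat strained film the state of lowest energy, and which
wetting layer remains when they do not. The deciding quantity is the vacuum
pressure rather than its derivative. Diffraction of the field and elastic
relaxation at finite slopes are fully included. They affect the range of validity
$\gamma\ge\gamma_*$, whose constants we have not optimized, but they do not move
the threshold.

The result concerns energies and not rates. A film thicker than $d_e$ can stay
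flat for a long time if islands do not nucleate, and $d_c$ then remains the
relevant limit. We have not treated pairs of metals for which
$\epsilon_1-\epsilon_3$ changes sign. Finally, at thicknesses of a few nanometers
a real metal also shows size quantization and short range wetting forces, which
would have to be added before comparing with a specific experiment.

\appendix
\numberwithin{equation}{section}

\section{Lower bound on the vacuum energy}

\subsection*{Reduction to diagonal elements}

Operator inequalities at imaginary frequency have been used before to fix the
sign of Casimir forces \cite{kk,rke}. Here we start from
$1+\theta r\mathcal R=(1-nM)(1-M)^{-1}$, where $n=1-\theta r$ and $0\le\theta<1$.
Differentiating the logarithm of the determinant with respect to $\theta$ gives,
for each $\xi$ and Bloch vector,
\begin{equation}
\Tr\ln(1+r^{1/2}\mathcal Rr^{1/2})=\int_0^1d\theta\,
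\Tr\Big[\frac rn\,\tilde M(1-\tilde M)^{-1}\Big],\qquad
\tilde M=n^{1/2}Mn^{1/2}.
\label{coupling}
\end{equation}
Raising $h$ increases the form (\ref{Lambda}) and so decreases $M$. In particular
$M$ is bounded by its value for the flat film of thickness $\min h$, which makes
the traces finite. The function $x/(1-x)$ is operator monotone, so raising $h$
cannot increase $V$.

The same function is convex, so its diagonal elements obey Jensen's inequality.
Since $r$ and $n$ are diagonal, (\ref{coupling}) gives
\begin{equation}
V[h]\ge\int dj\,\phi_j(M_{jj}),\qquad
\phi_j(x)=\int_0^1\frac{rx\,d\theta}{1-nx}=\ln\frac{1-(1-r)x}{1-x}.
\label{jensen}
\end{equation}
For a flat film of thickness $h$ one has $M_{jj}=m(h)=\rho_h/(1+\rho_h)$, and
(\ref{jensen}) is an equality. Bounding the convex function $\phi_j$ by its
tangent at $m(d)$, we find
\begin{equation}
V[h]\ge E(d)+\int dj\,\phi_j'\,\big[M_{jj}-m(d)\big],\qquad
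\phi_j'=\frac{r(1+\rho_d)^2}{1+r\rho_d}.
\label{tangent}
\end{equation}

\subsection*{Trial polarization}

Put $\chi=1-1/\epsilon_3$ and
\[
a(h)=\chi\,\frac{(1+\rho_0)e^{-qh}}{1+\rho_h},\qquad
\frac{a'}{a}=-q\,\frac{1-\rho_h}{1+\rho_h}\in[-q,0].
\]
We show that every profile with $h\ge h_0$ satisfies
\begin{equation}
M_{jj}\ge\av{m(h)}-\frac{3\kappa^2a(h_0)^2}{2\lambda_3q_2}\,S[h].
\label{mode}
\end{equation}

We use the variational device of Hashin and Shtrikman \cite{hs}. The integrand of
(\ref{Lambda}) is that of the homogeneous film, minus $\kappa^2\chi|\mathbf A|^2$
in the vacuum. For any field $\mathbf P$ supported in the vacuum,
\[
-\chi|\mathbf A|^2\le-2\,\mathrm{Re}\,\mathbf P^*\!\cdot\mathbf A
+|\mathbf P|^2/\chi,
\]
with equality when $\mathbf P=\chi\mathbf A$. Let
$\mathbf b=\hat{\mathbf b}\,e^{i\mathbf k\cdot\mathbf x}$ be the unit boundary
field of mode $j$, with $\mathbf x=(x,y)$, and let $\mathbf A_0$ be the
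corresponding solution in the homogeneous film. Minimizing over
$\mathbf A-\mathbf A_0$, whose tangential part vanishes at $z=0$, gives
\begin{equation}
\frac{2\lambda_3}{\kappa^2}M_{jj}\ge
\av{\int_0^\infty\!\Big(2\,\mathrm{Re}\,\mathbf P^*\!\cdot\mathbf A_0
-\frac{|\mathbf P|^2}{\chi}\Big)dz}
+\frac12\av{\int_{-\infty}^\infty\!\mathbf P^*\!\cdot\Gamma\mathbf P\,dz}.
\label{HS}
\end{equation}
In the last term $\mathbf P_\parallel$ is continued as an odd function of $z$ and
$P_z$ as an even one. The operator
$\Gamma=\kappa^2(\nabla\times\nabla\times{}+\kappa^2)^{-1}$ has the symbol
\[
\Gamma(\mathbf K)=\frac{\kappa^2+\mathbf K\mathbf K^T}{\kappa^2+K^2},\qquad
0\le\Gamma\le1 .
\]

At each point $\mathbf x$ we choose the polarization that is exact for a flat
film of thickness $h=h(\mathbf x)$:
\[
\mathbf P=a(h)\,(\hat{\mathbf b}+i\delta\,\hat{\mathbf z})\,
e^{i\mathbf k\cdot\mathbf x-q_2(z-h)}\qquad(z>h),
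\]
where $\delta=0$ for TE and $\delta=k/q_2\le1$ for TM. The Fourier transform in
$z$ of its continuation is $ie^{i\mathbf k\cdot\mathbf x}\mathbf f$, with the real
vector
\[
\mathbf f=\frac{2a(h)}{\sqrt{q_2^2+K_z^2}}
\big(-\hat{\mathbf b}\sin\vartheta+\delta\,\hat{\mathbf z}\cos\vartheta\big),
\qquad\vartheta=K_zh+\arctan\frac{K_z}{q_2}.
\]
Setting $B=2a(h_0)/\sqrt{q_2^2+K_z^2}$ and $s^2=q^2+K_z^2$, we have
\begin{equation}
|\mathbf f|\le B,\qquad|\nabla\mathbf f|\le sB\,|\nabla h|.
\label{fest}
\end{equation}
Let $\mathbf f_Q$ be the Fourier coefficients of $\mathbf f$ on the cell and
$\mathbf K=(\mathbf k,K_z)$. The last term of (\ref{HS}) is
\[
\frac12\int\frac{dK_z}{2\pi}\sum_{\mathbf Q}
\mathbf f_Q^*\cdot\Gamma(\mathbf K+\mathbf Q)\,\mathbf f_Q .
\]
If $\Gamma(\mathbf K+\mathbf Q)$ were replaced by $\Gamma(\mathbf K)$, the right
side of (\ref{HS}) would be the cell average of its value for a flat film, that
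is $2\lambda_3\av{m(h)}/\kappa^2$. It remains to bound the error of this
replacement from one side.

Since $\mathbf f$ is real and $\Gamma$ is real and symmetric, we may average
$\Gamma$ over $\pm\mathbf Q$. For a real unit vector $\mathbf u$, the
Cauchy--Schwarz inequality gives
\[
\frac12\sum_\pm
\frac{\kappa^2+[(\mathbf K\pm\mathbf Q)\cdot\mathbf u]^2}
{\kappa^2+|\mathbf K\pm\mathbf Q|^2}
\ge\frac{\kappa^2+(\mathbf K\cdot\mathbf u)^2}{s^2+Q^2}
\ge\mathbf u\cdot\Gamma(\mathbf K)\mathbf u-\frac{Q^2}{s^2+Q^2}.
\]
We apply this to the real and imaginary parts of $\mathbf f_Q$. The sum over
$\mathbf Q$ then falls short of its local value by at most
\[
J=\sum_{\mathbf Q}\frac{Q^2|\mathbf f_Q|^2}{s^2+Q^2}
=\av{\nabla\mathbf f:\nabla\boldsymbol\varphi},\qquad
\boldsymbol\varphi=(s^2-\nabla^2)^{-1}\mathbf f .
\]
The kernel of $(s^2-\nabla^2)^{-1}$ in the plane is the Bessel function
$K_0(s|\mathbf x|)/2\pi$, and the modulus of its gradient has integral $\pi/2s$.
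Therefore $\ell=s|\nabla\boldsymbol\varphi|/2B$ satisfies $\ell\le\pi/4$.
Parseval's identity also gives $\av{\ell^2}\le J/4B^2$. For $0\le\ell\le\pi/4$
and $t\ge0$,
\begin{equation}
t\ell\le\psi(t)+1-\sqrt{1-\ell^2}\le\psi(t)+\tfrac23\ell^2 .
\label{young}
\end{equation}
With (\ref{fest}) this yields
\[
J\le2B^2\av{|\nabla h|\,\ell}\le2B^2S+J/3,
\]
so that $J\le3B^2S$. Finally
$\frac12\int3B^2\,dK_z/2\pi=3a(h_0)^2/q_2$, which proves (\ref{mode}).

\subsection*{Sum over the modes}

Let $\bar h=\max(h,d/3)$. Then $V[h]\ge V[\bar h]$ and $S[\bar h]\le S[h]$. We
apply (\ref{tangent}) and (\ref{mode}) to $\bar h$, with $h_0=d/3$. By
(\ref{fresnel}), $\rho_d\le\rho_{d/3}$ and $\chi(1+\Delta_{32})=2\Delta_{32}$,
\[
\phi_j'\,a(d/3)^2\le4\Delta_{13}\Delta_{32}^2\,e^{-2qd/3}.
\]
Moreover $\kappa^2/\lambda_3\le q$ for both polarizations, and $k\le q_2$. The
total coefficient of $S$ is thus at most
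\begin{equation}
\frac{3\hbar\bar\omega}{\pi^2}\int_0^\infty dk\,\sup_{q\ge k}\,q\,e^{-2qd/3}
=\frac{81}{4e\pi^2}\frac{\hbar\bar\omega}{d^2}
<0.76\,\frac{\hbar\bar\omega}{d^2}.
\label{Z}
\end{equation}

For the local part put $\eta=2qd$ and $t=h/d$. Let $\EE$ denote the average over
the modes, weighted by their contributions $-\phi_j'm'(d)$ to the pressure $F$.
The ratio
\[
\frac{m'(h)}{m'(d)}=
\frac{e^{-\eta(t-1)}(1+\rho_d)^2}{(1+\rho_de^{-\eta(t-1)})^2}
\]
increases with $\rho_d$ for $t>1$ and decreases with it for $t<1$. Since
$\rho_d\le e^{-\eta}$, in both cases
\begin{equation}
\int dj\,\phi_j'\,[m(h)-m(d)]\ge-Fd\;\EE I(t),
\label{local}
\end{equation}
where
\[
I(t)=\int_1^t\frac{\cosh^2(\eta/2)}{\cosh^2(\eta t'/2)}\,dt'
=\frac{2\cosh(\eta/2)\sinh[\eta(t-1)/2]}{\eta\cosh(\eta t/2)} .
\]

We need two facts about $\EE$. At fixed $\xi$ the weight is proportional to
\[
\eta^2e^{-\eta}\,\frac{r\rho_0}{1+r\rho_0e^{-\eta}}\,d\eta
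\]
for $\eta>2\kappa d$, and is zero below. For TM modes the factor that multiplies
$\eta^2e^{-\eta}$ is non-decreasing. By Chebyshev's integral inequality, the TM
average of an increasing function is then at least its average with the density
$\eta^2e^{-\eta}/2$, and that of a decreasing function is at most that average.
With this density $X=(1+e^{-\eta})/\eta$ has mean $5/8$, and $\cosh(\eta/2)$ has
mean $112/27>4$. By (\ref{fresnel}) the TE weight nowhere exceeds the TM weight.
Since $\cosh\ge1$, it follows that
\begin{equation}
\EE X\le\tfrac54,\qquad\EE\cosh(\eta/2)\ge\tfrac52 .
\label{moments}
\end{equation}
We also use $\beta=(\eta/2)\tanh(\eta/2)$ and the inequality $1/\beta\le X(2+X)$,
which is equivalent to $\eta\le\sinh\eta$.

With $u=\min(t,3)-1$, we claim that
\begin{equation}
\EE I\big(\max(t,\tfrac13)\big)\le u-\tfrac{16}{97}u^2
\qquad\text{for all }t>0 .
\label{claim}
\end{equation}
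There are four ranges.
\begin{itemize}
\item For $t\ge3$ we have $I\le I(\infty)=X$, and $5/4<2-64/97$.
\item For $1\le t\le3$ let $T=\tanh(\eta u/2)\le\eta u/2$. Then
\[
I=\frac{2T/\eta}{1+T\tanh(\eta/2)}\le u-\frac{u^2}{u+1/\beta}
\le u-\frac{u^2}{1+(1+X)^2}.
\]
The last fraction is convex and decreasing for $X\ge0$. By Jensen's inequality
and (\ref{moments}) its mean is at least $16u^2/97$.
\item For $1/3\le t\le1$ write $t'=1-v$. The logarithmic derivative with respect
to $v$ of the integrand of $I$ is $\eta\tanh(\eta t'/2)\ge2\beta(1-v)$. The
integrand is therefore at least $1+\beta(2v-v^2)$, and
$I\le u-\frac79\beta u^2$. Jensen's inequality gives $\EE\beta\ge16/65$, and
$\frac79\cdot\frac{16}{65}>\frac{16}{97}$.
\item For $t\le1/3$ we have
$-I(1/3)=(4/\eta)\sinh(\eta/6)\cosh(\eta/2)\ge\frac23\cosh(\eta/2)$. Its mean is
at least $5/3>1+16/97$.
\end{itemize}
Equations (\ref{tangent}), (\ref{mode}), (\ref{Z}), (\ref{local}) and
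(\ref{claim}) together give (\ref{Vbound}).

\section{Lower bound on the elastic energy}

The energy density in (\ref{U}) is non-negative, so $U[h]\ge U[\tilde h]$. Also
$S[\tilde h]\le S[h]$. We may therefore assume $h\le3d$.

We use the principle of complementary energy. Suppose that a symmetric tensor
field $\tau^x$, with components $xx$, $xz$ and $zz$ only, satisfies
\begin{equation}
\av{\int_0^he_{xx}\,dz}=\av{\int_{-\infty}^h\tau^x:e\,dz}
\label{virtual}
\end{equation}
for all periodic displacements, and that $\tau^y$ does the same with $y$ in place
of $x$. Completing the square in (\ref{U}) gives
\begin{equation}
w\av h-U[h]\le\frac{\sigma^2}{4\mu}\av{\int|\tau^x+\tau^y|^2dz}
\le\frac{\sigma^2}{4\mu}\av{\int(D_x+D_y)\,dz},
\label{dual}
\end{equation}
where $D_x=(\tau^x_{xx})^2+2(\tau^x_{xz})^2+2(\tau^x_{zz})^2$ and $D_y$ is
analogous. No derivative in $y$ occurs in (\ref{virtual}), so $\tau^x$ can be
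built separately in each plane of constant $y$. In such a plane we drop the
superscript and write $\|\cdot\|$ for the root mean square over $x$. An overbar
denotes the mean over $x$.

\subsection*{Removal of the steep parts}

Let $g(x)=\min_{x'}[h(x')+|x-x'|/3]$. Then $0<g\le h$ and $|g'|\le1/3$. The
minimizing $x'$ lies within $9d$ of $x$, so
\[
h(x)-g(x)\le\int_{x-9d}^x(h'-\tfrac13)_+\,dx'
+\int_x^{x+9d}(-h'-\tfrac13)_+\,dx' .
\]
The first inequality in (\ref{young}), with $\ell=3/5$, gives
$(t-\frac13)_+\le\frac53\psi(t)$. Hence
\begin{equation}
\overline{h-g}\le15\,d\,\overline{\psi(h')} .
\label{cap}
\end{equation}
On a maximal interval where $g<h$, the function $g$ is the smaller of the two
lines that rise with slope $1/3$ from the end points. There $h$ lies above $g$
and has the same end values, so the mean of $|h'|$ on the interval is at least
$1/3$. Elsewhere $g'=h'$ almost everywhere. The convexity of $\psi$ gives
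$\overline{\psi(g')}\le\overline{\psi(h')}$. Since
$g'^2\le(1+\sqrt{10}/3)\psi(g')$, we obtain the first of the inequalities
\begin{equation}
\|g'\|^2\le2.06\,\overline{\psi(h')},\qquad
\|g-d\|^2\le\|h-d\|^2+2d\,\overline{h-g}.
\label{gest}
\end{equation}
The second follows from $(g-d)^2-(h-d)^2=(h-g)(2d-g-h)$.

In the region $g<z<h$ we take $\tau_{xx}=1$ and the other components zero. This
region contributes $\overline{h-g}$ to the mean of $\int D_x\,dz$. Below it,
periodicity gives
\[
\overline{\int_0^ge_{xx}\,dz}=-\overline{g'\,v_x(x,g)} .
\]
Thus (\ref{virtual}) holds if, in $z<g$, the field $\tau$ is divergence free,
decays at depth, and satisfies $\tau\cdot(-g',1)=(-g',0)$ at $z=g$.

\subsection*{Stress in the film}

We carry this load to the substrate along the two directions
$\mathbf n_\pm=(1,\mp\frac23)$. Since $\frac32|g'|\le\frac12$, the relations
$g_\pm\big(x\pm\frac32g(x)\big)=g(x)$ define two periodic Lipschitz functions,
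with $g_\pm'=g'/(1\pm\frac32g')$ at corresponding points. A change of variable
gives
\begin{equation}
\|g_\pm-d\|=\|g-d\|,\qquad
\|g_+'\|^2+\|g_-'\|^2=\overline{\,2g'^2/(1-\tfrac94g'^2)\,}\le\tfrac83\|g'\|^2 .
\label{gpm}
\end{equation}
For $0<z<g$ set
\[
\tau=\tfrac34\big[g_+'(x+\tfrac32z)\,\mathbf n_+\mathbf n_+^T
-g_-'(x-\tfrac32z)\,\mathbf n_-\mathbf n_-^T\big].
\]
Each term is constant along its own direction $\mathbf n_\pm$, and so is
divergence free in the weak sense. The two terms give the tractions
$-\frac12g'\mathbf n_\pm$ at $z=g$, which add up to $(-g',0)$. The components are
\[
\tau_{xx}=\tfrac34(g_+'-g_-'),\qquad
\tau_{xz}=-\tfrac12(g_+'+g_-'),\qquad
\tau_{zz}=\tfrac13(g_+'-g_-').
\]
Therefore
$D_x=\frac{113}{144}(g_+'-g_-')^2+\frac12(g_+'+g_-')^2
\le\frac85(g_+'^2+g_-'^2)$. By (\ref{gpm}) and $g\le3d$, this region contributes
at most $12.8\,d\,\|g'\|^2$.

\subsection*{Stress in the substrate}

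The tractions at $z=0$ have zero mean. For the Fourier component $e^{ikx}$ write
them as $\tau_{zz}=p$ and $\tau_{xz}=i\,\mathrm{sgn}(k)\,t$. With $Z=|kz|$ we
continue them by the classical half space solution
\begin{align*}
\tau_{zz}&=[p+(p-t)Z]\,e^{-Z},\\
\tau_{xz}&=i\,\mathrm{sgn}(k)\,[t+(p-t)Z]\,e^{-Z},\\
\tau_{xx}&=[p-2t-(p-t)Z]\,e^{-Z},
\end{align*}
which is divergence free. Its contribution is
\[
\frac{13|p|^2-12\,\mathrm{Re}\,p^*t+9|t|^2}{4|k|}
\le\frac{3}{|k|}\Big(|t|^2+\frac94|p|^2\Big)
=\frac32|k|\big(|g_{+,k}|^2+|g_{-,k}|^2\big).
\]
We sum over $k$ and use the Cauchy--Schwarz inequality and (\ref{gpm}). For any
$\alpha>0$, the substrate then contributes at most
\[
\frac32\sum_\pm\|g_\pm-d\|\,\|g_\pm'\|\le2\sqrt3\,\|g-d\|\,\|g'\|
\le\frac\alpha d\|g-d\|^2+\frac{3d}{\alpha}\|g'\|^2 .
\]

\subsection*{Total}

Choose $\alpha=8\mu F_*/25\sigma^2$. Since $F_*\le w\le\sigma^2/2\mu$, we have
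$\alpha\le4/25$. Adding the three regions and using (\ref{cap}) and (\ref{gest}),
\[
\overline{\int D_x\,dz}\le\Big(46.2+\frac{6.18}{\alpha}\Big)d\,
\overline{\psi(\partial_xh)}+\frac\alpha d\|h-d\|^2 .
\]
We average over $y$ and add the corresponding estimate for $D_y$. The concavity
of $\psi(\sqrt{\cdot}\,)$ gives
\[
\psi(\partial_xh)+\psi(\partial_yh)\le2\psi(|\nabla h|/\sqrt2)
\le\sqrt2\,\psi(|\nabla h|).
\]
Equation (\ref{dual}) then becomes
\[
w\av h-U[h]\le\Big(16.4\frac{\sigma^2d}{\mu}
+6.83\frac{\sigma^4d}{\mu^2F_*}\Big)S[h]+\frac{4F_*}{25\,d}\av{(h-d)^2},
\]
which implies (\ref{Ubound}).

\end{document}
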